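\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\defbold}{\textbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{qu_intro}{Question}

\title{Polycyclic subgroups of Brin--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We address the problem of whether the Brin--Thompson group $2V$, or the group of reversible Turing machines, contains the discrete Heisenberg group.
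Neither does, and nor does $3V$: a polycyclic group embeds in $nV$ for some $n\leq 3$ if and only if it is virtually abelian.
For general $n$, a polycyclic subgroup of $nV$ is virtually contained in a finite product of virtually abelian groups and groups of Hirsch length at most $n-1$.
The reason is that, in the absence of attracting fixed points, the graphs of germs of a finitely generated subgroup of $nV$ have asymptotic dimension at most $n-1$.
The same bound shows that central elements of finitely generated subgroups of $2V$ are undistorted.
\end{abstract}

\maketitle

\section{Introduction}

The higher-dimensional Thompson groups $nV$, introduced by Brin \cite{brin}, have turned out to have many more subgroups than Thompson's group $V=1V$.
Their elements are the homeomorphisms of a product of $n$ Cantor sets that act locally by replacing a prefix in each coordinate.
Every right-angled Artin group embeds in some $nV$ \cite{BBM}, and indeed in $2V$ \cite{salo}.
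The group $2V$ also contains the groups of reversible Turing machines of \cite{BKS}; see \cite{BB,CS}.

Nilpotent groups are a natural test of how far this flexibility goes.
In $V$ the answer is known: polycyclic subgroups are virtually abelian (combine \cite{LS} with \cite{HRRT}).
For the Heisenberg group there is a direct reason, namely that its centre is distorted while cyclic subgroups of $V$ are not \cite{centralizers}.
That reason disappears in dimension two, since Callard and Salo \cite{CS} have found distorted cyclic subgroups in $2V$ and in groups of Turing machines.
In \cite[\S 7]{CS} they discuss the problem of embedding the Heisenberg group in automorphism groups of subshifts, and note that similar questions arise for Turing machines and for $2V$.

We settle the embedding problem for these two groups, for $3V$, and for all polycyclic groups at once.
Our main result, Theorem~\ref{thm:polycyclic}, says that a virtually polycyclic subgroup of $nV$ has a finite-index subgroup contained in a finite direct product of groups, each either virtually abelian or of Hirsch length at most $n-1$.
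It follows (Corollary~\ref{cor:small_n}) that the polycyclic groups that embed in $2V$ or in $3V$ are exactly the virtually abelian ones.
Polycyclic groups of reversible Turing machines with one or two tapes are also virtually abelian.
For larger $n$ we get explicit lower bounds (Corollary~\ref{cor:bounds}); for instance, the Heisenberg group of Hirsch length $2m+1$ does not embed in $(2m+1)V$.

Using the geometry of orbits to rule out embeddings in groups of this kind is an idea of Matte Bon \cite{mattebon}.
It was developed for solvable groups by Le Boudec and Matte Bon \cite{LBMB}, whose work is the closest to ours.
Their main invariant, the growth of orbits, gives nothing here, because $nV$ has orbits of exponential growth.
Asymptotic dimension, which they also consider, does give something.
The graphs of germs of a finitely generated subgroup of $nV$ map injectively to a product of $n$ trees, so they have asymptotic dimension at most $n$; this observation and methods like theirs would suffice to exclude the Heisenberg group from $2V$.
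The new ingredient is Theorem~\ref{thm:dimension}, which lowers the bound to $n-1$ unless some element has an attracting fixed point.
Its proof is a version of the pumping argument for pushdown automata.
The saving of one dimension is what decides the case of $3V$.
It also yields Theorem~\ref{thm:central}: although $2V$ has distorted elements, no element is distorted in a finitely generated subgroup of its own centraliser.

For $n\geq 4$ our conditions are only necessary, and we construct no embeddings of groups that are not virtually abelian.
In particular, we do not answer the following.

\begin{qu_intro}
Does the Heisenberg group embed in $4V$?
More generally, are the lower bounds of Corollary~\ref{cor:bounds} attained?
\end{qu_intro}

The bound in Theorem~\ref{thm:dimension} itself cannot be improved, as the examples in Section~\ref{sec:example} show.

\section{First properties of prefix replacements}\label{sec:prelims}

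\subsection{Notation}

To treat Brin--Thompson groups and Turing machines together, we allow a finite set of states.
Fix an integer $n\geq 1$, a finite non-empty set $Q$ and a finite alphabet $A$ with at least two letters, and put
$$X=Q\times (A^{\N})^n .$$
A \defbold{prefix} is a tuple $u=(q,u_1,\dots,u_n)$, where $q\in Q$ and the $u_i$ are finite words over $A$.
We write $|u|=(|u_1|,\dots,|u_n|)\in\Z^n$, and say that $u$ has \defbold{depth} $\ell$ if $|u_i|=\ell$ for all $i$.
Given an $n$-tuple $w$ of finite or infinite words, put $uw=(q,u_1w_1,\dots,u_nw_n)$.
The \defbold{box} $[u]$ is the clopen set $\{uw\mid w\in (A^\N)^n\}$.

A homeomorphism $g$ of $X$ \defbold{replaces $u$ by $v$} if $g(uw)=vw$ for all $w\in(A^\N)^n$.
In that case $v$ is determined by $g$ and $u$, because $|A|\geq2$, and $g$ also replaces $ue$ by $ve$ for every $n$-tuple $e$ of finite words.

\begin{definition}
The group $V(X)$ consists of the homeomorphisms $g$ of $X$ such that every point lies in a box $[u]$ for which $g$ replaces $u$ by some prefix $v$.
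For $x\in[u]$, the \defbold{degree} of $g$ at $x$ is
$$\delta(g,x)=|v|-|u|\in\Z^n .$$
When $|Q|=1$ and $A=\{0,1\}$, the group $V(X)$ is the \defbold{Brin--Thompson group} $nV$.
\end{definition}

Any two boxes containing $x$ have a common sub-box containing $x$, so the degree is well defined.
We write $\delta_i$ for its $i$th coordinate.
It satisfies
\begin{equation}\label{eq:cocycle}
\delta(gh,x)=\delta(g,hx)+\delta(h,x).
\end{equation}

Suppose that $n=2k$.
Cutting each tape at the head identifies $Q\times(A^\Z)^k$ with $X$.
A \defbold{reversible $k$-tape Turing machine} is a homeomorphism of $Q\times(A^\Z)^k$ that, on each piece of some finite clopen partition, changes the state, rewrites finitely many cells and shifts each tape by a fixed amount.
These are precisely the elements of $V(X)$ whose degree satisfies $\delta_{2i-1}+\delta_{2i}=0$ everywhere, for $1\leq i\leq k$.
For $k=1$ this is the moving-tape model of \cite{BKS}.

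Given $G\leq V(X)$ and $x\in X$, we write $G_x$ for the stabiliser of $x$, and $G^0_x$ for the subgroup of elements that fix a neighbourhood of $x$ pointwise.

\begin{definition}
A point $y$ is an \defbold{attracting fixed point} of $g\in V(X)$ if $gy=y$ and $\delta_i(g,y)>0$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:fixed}
Let $G\leq V(X)$, $g\in G$ and $x\in X$.
\begin{enumerate}[(i)]
\item The map $\delta(\,\cdot\,,x)\colon G_x\to\Z^n$ is a homomorphism with kernel $G_x^0$.
\item Suppose that $g$ replaces $u$ by $ue$, where every $e_i$ is non-empty.
Then the boxes $g^m[u]=[ue^m]$ decrease to the single point $ue^\infty$, which is an attracting fixed point of $g$.
\item Every attracting fixed point of $g$ arises as in (ii), and there are only finitely many.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (i) is a homomorphism by \eqref{eq:cocycle}, and it vanishes on $G^0_x$.
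Suppose that $g$ fixes $x\in[u]$ and replaces $u$ by $v$.
Then $x\in[u]\cap[v]$.
If $|u|=|v|$, this forces $u=v$, which completes the proof of (i).
If instead $|v_i|>|u_i|$ for all $i$, it forces $v=ue$ with every $e_i$ non-empty.

Part (ii) follows by induction, since $g$ replaces $ue^m$ by $ue^{m+1}$.
For (iii), cover $X$ by finitely many boxes on which $g$ is a replacement.
By the previous paragraph and (ii), each of them contains at most one attracting fixed point, and that point has the stated form.
\end{proof}

\subsection{Graphs of germs}

From now on, $G$ is a subgroup of $V(X)$ with a finite symmetric generating set $S$.
By compactness we can fix an integer $L\geq1$ such that every $s\in S$ replaces every prefix of depth $L$ by some prefix, and such that $|\delta_i(s,x)|\leq L$ for all $s\in S$, $x\in X$ and $i$.
We always give $\Z^d$ the supremum metric.

The \defbold{graph of germs} $\Gamma_x$ at $x\in X$ has vertex set $G/G_x^0$, with an edge joining $z$ to $sz$ for each vertex $z$ and each $s\in S$.
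It is connected and has bounded degree.
A vertex $z=gG^0_x$ determines the point $zx:=gx$ and the vector $\delta_x(z):=\delta(g,x)$.
By \eqref{eq:cocycle},
$$\delta(g,zx)=\delta_x(gz)-\delta_x(z)\qquad\text{for all } g\in G .$$
In particular $\delta_x\colon\Gamma_x\to\Z^n$ is $L$-Lipschitz.

Given $r\geq 1$ and a colouring of a metric space, an \defbold{$r$-cluster} is a class of the equivalence relation generated by being of the same colour and at distance at most $r$.
The space has \defbold{asymptotic dimension} at most $d$ if, for every $r$, it has a colouring with $d+1$ colours whose $r$-clusters have uniformly bounded diameter.
We use two standard facts.
First, $\asdim\Z^d=d$ and $\asdim(\N\times\Z)=2$; see \cite{BD}.
Second, the asymptotic dimension of a Cayley graph of a virtually polycyclic group $P$ equals its Hirsch length $h(P)$ \cite{DS}.

The next lemma says that the action of a word in $S$ depends only on the letters that it uncovers.

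\begin{lemma}\label{lem:tracking}
Let $y\in X$, let $R\geq0$ be an integer, and let $u$ be the prefix of $y$ of depth $R+L$.
Let $s_1,\dots,s_m\in S$ and put $g_t=s_t\cdots s_1$.
If $\delta_i(g_t,y)\geq -R$ for all $i$ and all $t\leq m$, then $g_m$ replaces $u$ by a prefix $v$, and $|v|=|u|+\delta(g_m,y)$.
\end{lemma}

\begin{proof}
We use induction on $t$, starting from $g_0=1$.
Suppose that $t<m$ and that $g_t$ replaces $u$ by $v'$.
Then $|v'_i|=R+L+\delta_i(g_t,y)\geq L$ for all $i$.
So $v'$ extends a prefix of depth $L$, and $s_{t+1}$ replaces $v'$ by some $v''$.
Hence $g_{t+1}$ replaces $u$ by $v''$.
The formula for $|v|$ is the definition of the degree.
\end{proof}

\begin{lemma}\label{lem:bounded_degree}
For every integer $R\geq0$ there is a number $M$ with the following property.
If $x\in X$ and $\Delta$ is a connected subgraph of $\Gamma_x$ such that $\delta_x(\Delta)$ has diameter at most $R$, then $\Delta$ has at most $M$ vertices.
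\end{lemma}

\begin{proof}
Fix a vertex $z_0$ of $\Delta$, put $y=z_0x$, and let $u$ be the prefix of $y$ of depth $R+L$.
For each vertex $z$ of $\Delta$, choose a path in $\Delta$ from $z_0$ to $z$.
Let $g_z$ be the product of the generators along it, so that $z=g_zz_0$.
By Lemma~\ref{lem:tracking}, $g_z$ replaces $u$ by a prefix $v(z)$ whose words have length at most $2R+L$.

If $v(z)=v(z')$, then $g_z^{-1}g_{z'}$ lies in $G_y^0$.
This group is the stabiliser of the vertex $z_0$, so $z=z'$.
We may therefore take $M$ to be the number of prefixes whose words have length at most $2R+L$.
\end{proof}

\section{Attracting fixed points and asymptotic dimension}\label{sec:dimension}

Lemma~\ref{lem:bounded_degree} is enough to show that $\asdim \Gamma_x\leq n$.
To save a dimension, we show that a path in $\Gamma_x$ cannot travel far in the direction $(1,\dots,1)$ without producing an attracting fixed point.
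Let $p\colon\Z^n\to\Z^{n-1}$ be the map that collapses this direction:
$$p(d_1,\dots,d_n)=(d_1-d_n,\dots,d_{n-1}-d_n).$$

\begin{proposition}\label{prop:pumping}
Let $Y\subseteq X$ be a closed $G$-invariant set that contains no attracting fixed point of any element of $G$.
For every integer $R\geq 0$ there is an integer $R'$ with the following property.
If $x\in Y$ and $\Delta$ is a connected subgraph of $\Gamma_x$ such that $p(\delta_x(\Delta))$ has diameter at most $R$, then $\delta_x(\Delta)$ has diameter at most $R'$.
\end{proposition}

\begin{proof}
Put $D=R+L$, and let $K$ be the number of prefixes of depth $D$.
Write $\eta(z)$ for the last coordinate of $\delta_x(z)$.
The hypothesis on $\Delta$ says that
\begin{equation}\label{eq:tube}
\big|\big(\delta_x(z')-\delta_x(z)\big)_i-\big(\eta(z')-\eta(z)\big)\big|\leq R
\end{equation}
for all $i$ and all vertices $z,z'$ of $\Delta$.
So it suffices to show that $\eta$ varies by at most $KD$ on $\Delta$; we can then take $R'=KD+R$.

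Suppose for a contradiction that $z_0,z_1,\dots,z_m$ is a path in $\Delta$ with $\eta(z_m)>\eta(z_0)+KD$.
For $0\leq j\leq K$, let $t_j$ be the \emph{last} index $t$ such that $\eta(z_t)\leq \eta(z_0)+jD$.
Then $t_j<m$.
Since $\eta$ changes by at most $L$ along an edge,
$$\eta(z_0)+jD-L<\eta(z_{t_j})\leq \eta(z_0)+jD .$$
It follows that
$$\eta(z_t)\geq\eta(z_{t_j})\ \text{ for } t\geq t_j, \qquad\text{and}\qquad \eta(z_{t_k})-\eta(z_{t_j})>D-L=R\ \text{ for } k>j .$$

Among the $K+1$ points $y_j=z_{t_j}x\in Y$, two have the same prefix $u$ of depth $D$.
Call them $y_j$ and $y_k$, with $j<k$.
Let $g$ be the product of the generators along the path from $z_{t_j}$ to $z_{t_k}$, so that $gy_j=y_k$.
By \eqref{eq:tube} and the inequalities above, every partial product has degree at least $-R$ at $y_j$ in each coordinate, and $\delta_i(g,y_j)>0$ for all $i$.
Lemma~\ref{lem:tracking} now shows that $g$ replaces $u$ by a prefix $v$ with $|v_i|>|u_i|$ for all $i$.

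As $y_k\in[u]\cap[v]$, we have $v=ue$ with every $e_i$ non-empty.
By Lemma~\ref{lem:fixed}(ii), the points $g^ly_j$ converge to an attracting fixed point of $g$ as $l\to\infty$.
This point lies in $Y$, because $Y$ is closed and invariant, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:dimension}
Let $G\leq V(X)$ be finitely generated.
\begin{enumerate}[(i)]
\item If $Y\subseteq X$ is a closed $G$-invariant set that contains no attracting fixed point of any element of $G$, then $\asdim\Gamma_x\leq n-1$ for every $x\in Y$.
\item If $n=2k$ and $G$ consists of reversible $k$-tape Turing machines, then $\asdim\Gamma_x\leq k$ for every $x\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) put $d=n-1$ and $\varphi=p\circ\delta_x$.
In case (ii) put $d=k$ and let $\varphi$ consist of the odd-numbered coordinates of $\delta_x$, which determine the others.
Either way, $\varphi\colon\Gamma_x\to\Z^d$ is $2L$-Lipschitz.
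Moreover, a bound on the diameter of $\varphi(\Delta)$, for a connected subgraph $\Delta$, gives a bound on the diameter of $\delta_x(\Delta)$: this is Proposition~\ref{prop:pumping} in case (i) and is clear in case (ii).
By Lemma~\ref{lem:bounded_degree}, it then gives a bound on the number of vertices of $\Delta$.

Fix an integer $r\geq1$.
Colour $\Z^d$ with $d+1$ colours so that the $2Lr$-clusters have diameter at most $B$, say, and pull this colouring back along $\varphi$.
Let $T$ be an $r$-cluster in $\Gamma_x$.
Then $\varphi(T)$ lies in a single $2Lr$-cluster.
Joining each pair of vertices of $T$ at distance at most $r$ by a geodesic, we obtain a connected subgraph $\Delta\supseteq T$ such that $\varphi(\Delta)$ has diameter at most $B+4Lr$.
The number of vertices of $\Delta$, and hence the diameter of $T$, is therefore bounded independently of $T$.
\end{proof}

For amenable groups, attracting fixed points can only occur in a minimal set in a degenerate way.
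Here a \defbold{minimal set} is a minimal non-empty closed invariant subset of $X$.

\begin{lemma}\label{lem:amenable}
Let $G\leq V(X)$ be amenable, and let $Z$ be a minimal set for $G$.
If $Z$ contains an attracting fixed point of some $g\in G$, then $Z$ is finite.
\end{lemma}

\begin{proof}
There is a $G$-invariant probability measure $\mu$ on $Z$, and it has full support by minimality.
Let $y\in Z$ be the attracting fixed point.
By Lemma~\ref{lem:fixed}, there is a box $[u]$ containing $y$ such that the boxes $g^m[u]$ decrease to $\{y\}$.
Thus $\mu(\{y\})=\mu([u]\cap Z)>0$.
So the orbit of $y$ is finite, and it equals $Z$.
\end{proof}

\section{Polycyclic subgroups}\label{sec:polycyclic}

Recall that every non-empty family of subgroups of a virtually polycyclic group has a maximal member, and that all its subgroups are finitely generated (see \cite{segal}).
This makes the subgroups $G^0_x$ very rigid along a minimal set.

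\begin{proposition}\label{prop:minimal}
Let $G\leq V(X)$ be virtually polycyclic, and let $Z$ be a minimal set for $G$.
There is a subgroup $H\leq G$ such that:
\begin{enumerate}[(i)]
\item every point of $Z$ has a neighbourhood in $X$ that is fixed pointwise by a conjugate of $H$;
\item the normaliser $N$ of $H$ has finite index in $G$;
\item either $N/H$ is virtually abelian or $h(N/H)\leq n-1$.
\end{enumerate}
If $n=2k$ and $G$ consists of reversible $k$-tape Turing machines, then $h(N/H)\leq k$.
\end{proposition}

\begin{proof}
Choose $x\in Z$ such that $H=G_x^0$ is maximal among the subgroups $G^0_z$ with $z\in Z$.
Since $H$ is finitely generated, it fixes pointwise an open neighbourhood $U$ of $x$.
For $z\in U\cap Z$ we have $G_z^0\geq H$, and hence $G^0_z=H$ by maximality.

By minimality and compactness, $Z$ is covered by finitely many translates $g_1U,\dots,g_mU$.
This proves (i).
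It also shows that, for $z\in Z$, the subgroup $G_z^0$ is one of the $g_jHg_j^{-1}$.
Every conjugate $gHg^{-1}=G^0_{gx}$ is of this form, so $H$ has finitely many conjugates, which proves (ii).

Now regard $N$ as a finitely generated subgroup of $V(X)$.
Since $N_x^0=H$, its graph of germs at $x$ is a Cayley graph of $N/H$, and so has asymptotic dimension $h(N/H)$.
The statement about Turing machines therefore follows from Theorem~\ref{thm:dimension}(ii).
If $Z$ contains no attracting fixed point of any element of $N$, then Theorem~\ref{thm:dimension}(i), applied to $N$ and $Z$, gives $h(N/H)\leq n-1$.

Otherwise $Z$ is finite by Lemma~\ref{lem:amenable}, as $G$ is amenable.
Then $G_x$ has finite index in $G$.
By Lemma~\ref{lem:fixed}(i), it normalises $H$, and $G_x/H$ embeds in $\Z^n$.
So $N/H$ is virtually abelian.
\end{proof}

\begin{theorem}\label{thm:polycyclic}
Let $G$ be a virtually polycyclic subgroup of $V(X)$, for instance of $nV$.
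Then $G$ has a finite-index subgroup $G_0$ with normal subgroups $K_1,\dots,K_m$ such that $K_1\cap\dots\cap K_m=\{1\}$ and each $G_0/K_j$ is virtually abelian or has Hirsch length at most $n-1$.

If $n=2k$ and $G$ consists of reversible $k$-tape Turing machines, then we may require that each $G_0/K_j$ has Hirsch length at most $k$.
\end{theorem}

\begin{proof}
For each minimal set $Z$, let $H_Z$ be the subgroup given by Proposition~\ref{prop:minimal}.
Let $W_Z$ be the set of points of $X$ having a neighbourhood that is fixed pointwise by some conjugate of $H_Z$.
Then $W_Z$ is open and $G$-invariant, and it contains $Z$.
The complement of $\bigcup_Z W_Z$ is closed and invariant and contains no minimal set, so it is empty.
By compactness, finitely many of the $W_Z$ cover $X$.

Let $H_1,\dots,H_m$ be all the conjugates of the corresponding subgroups $H_Z$; there are finitely many by Proposition~\ref{prop:minimal}(ii).
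Every point of $X$ is fixed by some $H_j$, so $H_1\cap\dots\cap H_m=\{1\}$.
Let $G_0$ be the intersection of the normalisers $N_G(H_j)$, which has finite index in $G$, and put $K_j=G_0\cap H_j$.
Then $G_0/K_j$ is isomorphic to a subgroup of $N_G(H_j)/H_j$, and the result follows from Proposition~\ref{prop:minimal}.
\end{proof}

In low dimensions this is a complete classification.

\begin{corollary}\label{cor:small_n}
For $n\leq3$, a virtually polycyclic group embeds in $nV$ if and only if it is virtually abelian.
Every virtually polycyclic group of reversible Turing machines with one tape, or with two tapes, is virtually abelian.
\end{corollary}

\begin{proof}
A virtually polycyclic group of Hirsch length at most $2$ is virtually abelian.
So, in each of these cases, Theorem~\ref{thm:polycyclic} embeds $G_0$ in a finite product of virtually abelian groups, and $G$ is virtually abelian.

Conversely, a group with a normal subgroup $\Z^a$ of finite index $b$ embeds in $\Z^a\wr\Sym(b)$, and hence in $\Z\wr\Sym(c)$ for some $c$.
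To embed the latter in $V\leq nV$, choose $c$ disjoint boxes, let $\Sym(c)$ permute them by prefix replacement, and place a copy of the same element of infinite order on each box.
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $G$ be one of the following:
\begin{enumerate}[(i)]
\item a finitely generated, torsion-free, non-abelian nilpotent group with cyclic centre;
\item a semidirect product $\Z^d\rtimes_B\Z$, where $d\geq2$ and every positive power of $B\in \mathrm{GL}_d(\Z)$ is irreducible over $\Q$.
\end{enumerate}
If $G$ embeds in $nV$, then $n\geq h(G)+1$.
\end{corollary}

\begin{proof}
In neither case is $G$ virtually abelian; in (ii) this is because $B$ has infinite order.
Let $G_0$ and $K_1,\dots,K_m$ be as in Theorem~\ref{thm:polycyclic}.
It suffices to show that some $K_j$ is trivial, since then $h(G)=h(G_0)\leq n-1$.
For this, we find a non-trivial torsion-free subgroup $C\leq G_0$ that meets every non-trivial normal subgroup $K$ of $G_0$ in a subgroup of finite index in $C$.

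In case (i), let $C$ be the centre of $G_0$.
As $G$ is torsion-free and nilpotent, $C$ is the intersection of $G_0$ with the centre of $G$, so it is infinite cyclic.
Every non-trivial normal subgroup of a nilpotent group meets the centre non-trivially, as required.

In case (ii), let $C=G_0\cap\Z^d$.
If $K\cap C$ were trivial, then $K$ would centralise $C$.
Since $B$ has infinite order, this would give $K\leq C$, and so $K=\{1\}$.
Thus $K\cap C$ is non-trivial.
It is invariant under a positive power of $B$, so it has finite index in $C$ by irreducibility.
\end{proof}

For example, an embedding in $nV$ of the Heisenberg group of Hirsch length $2m+1$ requires $n\geq 2m+2$.
For the group of upper unitriangular $d\times d$ integer matrices, with $d\geq3$, it requires $n\geq\binom d2+1$.
No group containing a lattice of $\mathrm{Nil}$ or $\mathrm{Sol}$ embeds in $3V$.

\section{Central elements of subgroups of $2V$ are undistorted}\label{sec:central}

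In dimension two, Theorem~\ref{thm:dimension} also excludes many groups that are not polycyclic.
Recall that an element $c$ of infinite order in a finitely generated group is \defbold{undistorted} if the word length $|c^m|_S$ is bounded below by a positive multiple of $m$.
Since word length is subadditive, it is enough to check this along the multiples of a fixed positive integer.

\begin{theorem}\label{thm:central}
Let $n=2$, and let $G\leq V(X)$ be finitely generated.
Then every central element $c\in G$ of infinite order is undistorted in $G$.
In particular, this holds for finitely generated subgroups of $2V$ and for finitely generated groups of reversible one-tape Turing machines.
\end{theorem}

\begin{proof}
Let $Y$ be the set of $x\in X$ such that $\langle c\rangle\cap G_x^0=\{1\}$.
It is closed, and it is $G$-invariant because $c$ is central.
If it were empty then, by compactness, some positive power of $c$ would fix all of $X$.
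So $Y$ is non-empty.

Suppose first that $c^a$ fixes a point $y\in Y$, for some $a\geq1$.
Then $\delta(c^a,y)\neq0$ by Lemma~\ref{lem:fixed}(i), and $\delta(c^{am},y)=m\,\delta(c^a,y)$.
The degree of an element of word length $\ell$ has norm at most $L\ell$.
Hence $|c^{am}|_S\geq m/L$, and $c$ is undistorted.

We may therefore assume that $c$ has no periodic point in $Y$.
Let $g\in G$.
Since $gc=cg$, it follows from \eqref{eq:cocycle} that $c$ permutes the attracting fixed points of $g$.
There are finitely many of these by Lemma~\ref{lem:fixed}(iii), so they are periodic for $c$, and none lies in $Y$.
Fix $x\in Y$.
By Theorem~\ref{thm:dimension}(i), we have $\asdim\Gamma_x\leq1$.

The group $\langle c\rangle$ acts on $\Gamma_x$ by left multiplication.
It acts by graph automorphisms because $c$ is central, and freely on vertices because $x\in Y$.
We claim that it has finitely many orbits.
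If not, the quotient graph is infinite, connected and locally finite, so it contains a ray.
This ray lifts to a path $z_0,z_1,\dots$ in $\Gamma_x$ whose vertices lie in distinct orbits.
The map
$$\N\times\Z\to\Gamma_x,\qquad (t,m)\mapsto c^mz_t$$
is then injective, and it is Lipschitz, since $c$ moves every vertex a distance of at most $|c|_S$.
Bounded subsets of $\Gamma_x$ have cardinality bounded in terms of their diameter.
Pulling back colourings along this map therefore gives $\asdim(\N\times\Z)\leq 1$ (compare \cite{BST}), a contradiction.

Thus $\langle c\rangle$ acts freely on $\Gamma_x$ with finitely many orbits.
By the \v{S}varc--Milnor lemma, for any vertex $z$ the distance from $z$ to $c^mz$ is bounded below by a positive multiple of $m$.
This distance is at most $|c^m|_S$, so $c$ is undistorted.
\end{proof}

\section{Examples: the dimension bound is attained}\label{sec:example}

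We finish by checking that neither the conclusion nor the hypothesis of Theorem~\ref{thm:dimension}(i) can be improved.
In both examples we work in $nV$, and $x$ is the point all of whose coordinates are $0^\infty$.

\begin{example}
Let $n\geq 2$.
For $1\leq i<n$, let $b_i\in nV$ remove the first letter of the $n$th coordinate and place it at the front of the $i$th, and put $G=\langle b_1,\dots,b_{n-1}\rangle$.
The coordinates of the degree of any element of $G$ sum to zero, so no element has an attracting fixed point.
The group $G$ fixes $x$, and the vectors $\delta(b_i,x)$ are linearly independent.
By Lemma~\ref{lem:fixed}(i), $\Gamma_x$ is a Cayley graph of $\Z^{n-1}$.
So it has asymptotic dimension exactly $n-1$.
\end{example}

\begin{example}
Let $f\in V$ replace the prefixes $0$, $10$, $11$ by $00$, $01$, $1$ respectively.
Let $f_i\in nV$ act as $f$ on the $i$th coordinate, and put $G=\langle f_1,\dots,f_n\rangle$.
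Then $G$ fixes $x$, and the vectors $\delta(f_i,x)$ form the standard basis of $\Z^n$.
So $\Gamma_x$ is a Cayley graph of $\Z^n$, of asymptotic dimension $n$.
Here $x$ is an attracting fixed point of $f_1\cdots f_n$.
The minimal set $\{x\}$ is of the finite kind that accounts for the virtually abelian factors in Theorem~\ref{thm:polycyclic}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKS}
S.~Barbieri, J.~Kari and V.~Salo, \emph{The group of reversible Turing machines}, in: Cellular Automata and Discrete Complex Systems, Lecture Notes in Comput. Sci. 9664, Springer, 2016, 49--62.

\bibitem{BB}
J.~Belk and C.~Bleak, \emph{Some undecidability results for asynchronous transducers and the Brin--Thompson group $2V$}, Trans. Amer. Math. Soc. 369 (2017), 3157--3172.

\bibitem{BBM}
J.~Belk, C.~Bleak and F.~Matucci, \emph{Embedding right-angled Artin groups into Brin--Thompson groups}, Math. Proc. Cambridge Philos. Soc. 169 (2020), 225--229.

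\bibitem{BD}
G.~Bell and A.~Dranishnikov, \emph{Asymptotic dimension}, Topology Appl. 155 (2008), 1265--1296.

\bibitem{BST}
I.~Benjamini, O.~Schramm and \'A.~Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. 6 (2012), 639--658.

\bibitem{centralizers}
C.~Bleak, H.~Bowman, A.~Gordon Lynch, G.~Graham, J.~Hughes, F.~Matucci and E.~Sapir, \emph{Centralizers in the R.~Thompson group $V_n$}, Groups Geom. Dyn. 7 (2013), 821--865.

\bibitem{brin}
M.~G.~Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata 108 (2004), 163--192.

\bibitem{CS}
A.~Callard and V.~Salo, \emph{Distortion element in the automorphism group of a full shift}, arXiv:2208.00685.

\bibitem{DS}
A.~Dranishnikov and J.~Smith, \emph{Asymptotic dimension of discrete groups}, Fund. Math. 189 (2006), 27--34.

\bibitem{HRRT}
D.~F.~Holt, S.~Rees, C.~E.~R\"over and R.~M.~Thomas, \emph{Groups with context-free co-word problem}, J. London Math. Soc. 71 (2005), 643--657.

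\bibitem{LBMB}
A.~Le Boudec and N.~Matte Bon, \emph{Growth of actions of solvable groups}, arXiv:2205.11924.

\bibitem{LS}
J.~Lehnert and P.~Schweitzer, \emph{The co-word problem for the Higman--Thompson group is context-free}, Bull. London Math. Soc. 39 (2007), 235--241.

\bibitem{mattebon}
N.~Matte Bon, \emph{Rigidity properties of full groups of pseudogroups over the Cantor set}, arXiv:1801.10133.

\bibitem{salo}
V.~Salo, \emph{Graph and wreath products in topological full groups of full shifts}, arXiv:2103.06663.

\bibitem{segal}
D.~Segal, \emph{Polycyclic groups}, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.

\end{thebibliography}

\end{document}
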